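\documentclass[11pt,letterpaper]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage}

\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}

\newcommand{\area}{{\rm area}}
\newcommand{\vol}{{\rm vol}}
\newcommand{\gap}{{\rm gap}}
\newcommand{\ex}{{\rm ex}}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathcal{P}}

\title{The Reach of Anchored Squares and Hypercubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{reach} $R(S)$ of a finite nonempty set $S$ in $U=[0,1]^2$ consists of all points that lie in an empty axis-aligned square in $U$ with a corner in $S$. Akitaya, Jones, Stalfa, and T\'oth proved that $\area(R(S))\geq\frac12$. This is immediate unless $R(S)$ touches every side of $U$. In that remaining case we raise the bound from $\frac12$ to $\frac47$, which is optimal.

We also answer their question about higher dimensions. The smallest possible volume of the reach in $[0,1]^d$ lies between $3^{-d}$ and $(2d+1)(2/5)^d$. For every $d\geq 6$ it is less than $2^{1-d}$, the value suggested by the planar extremal example.
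\end{abstract}

\section{Introduction}\label{sec:intro}

Fix a finite nonempty set $S\subset U=[0,1]^2$, whose elements are called \emph{anchors}. All squares and rectangles in this paper are axis-aligned. A rectangle is \emph{empty} if its interior avoids $S$. By an \emph{anchored square} we mean an empty square in $U$ that has an anchor as a corner. The union of the anchored squares is the \emph{reach} $R(S)$; its points are \emph{covered}, and the other points of $U$ are \emph{uncovered}. As in~\cite{AJST18}, the instance $S$ is \emph{nontrivial} if $R(S)$ meets all four sides of $U$, and \emph{trivial} otherwise. The reach of a set in $[0,1]^d$ is defined in the same way, with cubes in place of squares.

\subparagraph{Summary of Results.}
We show that every nontrivial instance satisfies $\area(R(S))\geq\frac47$, and that no larger constant works (Section~\ref{sec:plane}). This strengthens the main theorem of Akitaya et al.~\cite{AJST18} and identifies its equality cases. In every dimension the reach contains a cube of side length $\frac13$, while for large $d$ its volume can be exponentially smaller than $2^{1-d}$ (Section~\ref{sec:high}). Section~\ref{sec:open} lists some remaining questions.

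\subparagraph{Motivation and Related Previous Work.}
In an anchored packing, each point of $S$ is assigned a rectangle or square with a corner at that point, and these objects must be empty and interior-disjoint. Freedman asked whether rectangles anchored at their lower-left corners can always cover half of $U$ when $S$ contains the origin. Dumitrescu and T\'oth~\cite{DT15} obtained the first constant bound, $0.091$, and Damerius et al.~\cite{DKKS21} raised it to $0.39$. For squares anchored at any corner, Balas, Dumitrescu, and T\'oth~\cite{BDT17} showed that the guaranteed area is between $\frac5{32}$ and $\frac7{27}$. Every such packing lies in the reach, and they asked whether the reach always has area at least $\frac12$.

Akitaya et al.~\cite{AJST18} proved that it does, with equality for the trivial instance $\{(\frac12,0)\}$. Trivial instances take a few lines, and the rest of their proof concerns nontrivial ones. For these, they left a gap between the lower bound $\frac12$ and a construction of area $\frac47$. They also asked for a lower bound in dimensions $d>2$. We know of no later progress on either question.

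Several ideas below come from~\cite{AJST18}: perturbing the anchors, considering the anchor nearest to an uncovered point, describing the uncovered region by empty boxes along $\partial U$, and charging it to isosceles right triangles. The main addition is a second estimate, Lemma~\ref{lem:bases}, which is tight in configurations where our charging scheme is too weak.

\section{The Minimum Area of the Reach for Nontrivial Instances}\label{sec:plane}

The goal of this section is the bound $\area(R(S))\geq\frac47$ for nontrivial $S$ (Theorem~\ref{thm:plane}). That the value $\frac47$ occurs was observed in~\cite{AJST18}. For example, the reach of $\{(\frac17,\frac57),(\frac57,\frac17)\}$ touches all four sides of $U$. It consists of one square of side length $\frac47$, two of side length $\frac27$, and four of side length $\frac17$, so its area is $\frac{28}{49}$.

We write $G=1-\area(R(S))$ and $z_+=\max(z,0)$. Two regions \emph{overlap} if their intersection has positive area, and two intervals overlap if their intersection has positive length.

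\subparagraph{Outline.}
We must show that $G\leq\frac37$. After some preparation (Section~\ref{ssec:basic}), we enclose the uncovered points in \emph{side pieces} and \emph{corner pieces} (Section~\ref{ssec:classify}), and study how the pieces interact (Section~\ref{ssec:bases}). A charging scheme (Section~\ref{ssec:charge}) gives $G\leq\frac25+\frac1{35}=\frac37$ except in two situations. These are treated by direct estimates in Section~\ref{ssec:heavy}.

\subsection{Properties of the Reach}\label{ssec:basic}

\begin{lemma}[{\cite[Lemma~2]{AJST18}}]\label{lem:connected}
The set $R(S)$ is connected for each finite $S\subset[0,1]^2$.
\end{lemma}

The next fact, which holds in any dimension, is implicit in the proof of~\cite[Lemma~3]{AJST18}.

\begin{lemma}\label{lem:nearest}
Let $s$ be an anchor nearest to $p\in U$ in the $L_\infty$ norm, and let $\rho=\|p-s\|_\infty$. A cube of side length $\rho$ that has corner $s$ and contains $p$ is empty. If it lies in $U$, then $p$ is covered.
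\end{lemma}
\begin{proof}
The cube lies in the $L_\infty$-ball of radius $\rho$ about $p$, which is empty.
\end{proof}

\begin{lemma}\label{lem:generic}
It suffices to prove $G\leq\frac37$ for nontrivial sets $S\subset{\rm int}(U)$ whose points have distinct $x$-coordinates and distinct $y$-coordinates.
\end{lemma}
\begin{proof}
Let $S$ be nontrivial. We claim that some topmost anchor $(x,y)$ satisfies $1-y\leq\max(x,1-x)$. This is clear if $y=1$. Otherwise, take an anchored square $Q$ touching the top side of $U$; its side length is at least $1-y$. A topmost anchor is not interior to $Q$, so either the anchor of $Q$ is topmost, or every topmost anchor lies weakly to the left or to the right of $Q$. Both cases give the claim.

If $y<1$, add the anchor $(x,y+\eps)$, and do likewise for the other three sides. Now the inequality of the claim and its three analogues are strict for all extreme anchors. A much smaller perturbation preserves them and yields a set $S_\eps$ in the required general position. By these inequalities, $S_\eps$ is nontrivial.

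As $\eps\to0$, every limit of anchored squares of $S_\eps$ is an anchored square of $S$ or a point of $S$. Thus $R(S_\eps)$ eventually lies in any given neighborhood of $R(S)$, and $\limsup\area(R(S_\eps))\leq\area(R(S))$.
\end{proof}

Until Theorem~\ref{thm:plane}, the set $S$ is as in Lemma~\ref{lem:generic}.

\subsection{Classification of Uncovered Points}\label{ssec:classify}

We define two kinds of \emph{pieces}. Each is described in one position, and its images under the symmetries of $U$ are also allowed.

\begin{enumerate}
\item A \emph{side piece} on the bottom side is given by an anchor $(x_0,k)$ and numbers $h,\ell$ with $0<h\leq k<\ell$. Its \emph{interval} is $I=[x_0,x_0+\ell]$. We require that
\begin{itemize}
\item its \emph{box} $B=I\times[0,h+\ell]$ is empty and lies in $U$;
\item the square $T=I\times[h,h+\ell]$ is covered;
\item every point of $\Gamma=(x_0+k,x_0+\ell)\times(0,h)$ is uncovered.
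\end{itemize}
Its \emph{lead square} $[x_0,x_0+k]\times[0,k]$ is anchored. In the mirror image, the anchor lies above the right endpoint of $I$.

\item A \emph{corner piece} at the origin is given by an empty \emph{box} $B=[0,X]\times[0,Y]$ and anchors $(X,\hat c)$ and $(\hat a,Y)$, where $\hat a$, $X-\hat a$, $\hat c$, $Y-\hat c$ all lie strictly between $0$ and $\min(X,Y)$. It has the interval $[0,X]$ on the bottom side and the interval $[0,Y]$ on the left side. Put
\[
m=\max(X-\hat a,Y-\hat c),\quad a=X-m,\quad c=Y-m,\quad r=1-X,\quad t=1-Y.
\]
Then $0<a\leq\hat a$ and $0<c\leq\hat c$, and $a=\hat a$ or $c=\hat c$. The three squares
\[
M=[a,X]\times[c,Y],\qquad \Lambda_1=[X-\hat c,X]\times[0,\hat c],\qquad \Lambda_2=[0,\hat a]\times[Y-\hat a,Y]
\]
are anchored, and together they cover the top and right edges of $B$.
\end{enumerate}

Let $\gap(P)$ denote the uncovered area in the box of a piece $P$. For a side piece, $\gap(P)=h(\ell-k)$. The parameters of a second piece $P'$ carry primes.

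\begin{lemma}\label{lem:classify}
Almost every uncovered point lies in the box of some piece.
\end{lemma}
\begin{proof}
Let $p\in{\rm int}(U)$ be uncovered and share no coordinate with an anchor. The square in Lemma~\ref{lem:nearest} is not contained in $U$. By symmetry, we may assume that the nearest anchor $s$ satisfies
\[
y(p)<y(s)<\rho=|x(p)-x(s)|.
\]
An anchored square that meets the vertical segment below $p$ would have side length less than $y(p)$, and its anchor would be nearer to $p$ than $s$. So this segment is uncovered. The vertical line through $p$ meets $R(S)$, since $R(S)$ is connected and $S$ is nontrivial. Let $(x(p),h)$ be its lowest covered point. Then $\sigma=\{x(p)\}\times[0,h)$ is uncovered and contains $p$.

Let $Q$ be a maximal anchored square (for its anchor and direction) whose bottom edge contains $(x(p),h)$. If this edge contains an anchor $v$, replace $Q$ by the square inside it whose bottom edge joins $v$ to $(x(p),h)$. Now no anchor is in the relative interior of the bottom edge of $Q$.

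The rectangle $Q^\downarrow$ obtained by extending $Q$ down to $\partial U$ is empty. Otherwise, take the anchor $w$ in its interior that minimizes $|x(w)-x(p)|$. It lies below $Q$. The square whose bottom edge joins $w$ to $(x(p),y(w))$ is then anchored and meets $\sigma$, which is impossible. There are three cases.

\subparagraph{Case~1: an anchor $v$ is a bottom corner of $Q$.}
Put $k=h$ and $\ell=|x(v)-x(p)|$. If $k\geq\ell$, the mirror image of $Q$ in its bottom edge is anchored and meets $\sigma$. Hence $k<\ell$.

\medskip
Outside Case~1 we may assume, after a reflection, that the upper-right corner of $Q$ is an anchor. By maximality, the left edge of $Q$ contains an anchor or lies in $\partial U$.

\subparagraph{Case~2: an anchor $v$ lies on the left edge of $Q$.}
Put $k=y(v)$ and $\ell=x(p)-x(v)$, and let $q\geq\ell$ be the side length of $Q$. Then $h<k<h+q$. The square of side length $\min(k,q)$ with upper-left corner $v$ lies in $Q^\downarrow$ and extends below height $h$. It must avoid $\sigma$, so again $k<\ell$.

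\medskip
In Cases~1 and~2, we claim that $v,h,\ell$ define a side piece; its box then contains $p$. Say $v=(x_0,k)$ is to the left of $p$. Only the condition on $\Gamma$ needs proof. Suppose that an anchored square $Q'$ meets $\Gamma$. Since $Q'$ avoids $\sigma$, it lies strictly to the left of $p$. If $Q'$ extends to the left of $v$, its side length exceeds $k$, and $v$ is in its interior. Otherwise its side length is less than $\ell$, and its anchor lies in $[x_0,x_0+\ell)\times(0,h+\ell)$. That anchor must be $v$, so $Q'$ lies in the lead square and misses $\Gamma$. Both alternatives are impossible.

\subparagraph{Case~3: $Q=[0,\hat a]\times[Y-\hat a,Y]$ for an anchor $(\hat a,Y)$.}
Here $h=Y-\hat a>y(p)$, so this anchor has distance $Y-y(p)$ from $p$. Hence $y(s)<\rho<Y$. Let $(X,\hat c)$ be the leftmost anchor below height $Y$. The box $[0,X]\times[0,Y]$ is empty and contains $p$, and $\hat a<X\leq x(s)<\hat a+Y$. If $\hat c\geq X$, then $[0,X]\times[\hat c-X,\hat c]$ is an anchored square meeting $\sigma$. If $Y-\hat c\geq X$, the same is true of $[0,X]\times[\hat c,\hat c+X]$. So neither holds, and we have a corner piece.
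\end{proof}

\begin{lemma}\label{lem:family}
There is a finite family $\PP$ of pieces such that $G\leq\sum_{P\in\PP}\gap(P)$ and no two intervals on the same side of $U$ overlap.
\end{lemma}
\begin{proof}
Each corner of $U$ has at most one corner piece. Indeed, if two pieces at the origin have $X<X'$, emptiness gives $Y>\hat c\geq Y'$ and then $\hat a'\geq X>\hat c\geq Y'$, which is not allowed. Side pieces with the same anchor, side, and direction have the same $h$, and there is a longest one among them. Start with these longest side pieces and all corner pieces. By Lemma~\ref{lem:classify}, their boxes contain almost all uncovered points. We preserve this property while resolving overlapping pairs of intervals one at a time, say on the bottom side.

\emph{Two corner pieces.} If their intervals overlap, then emptiness gives both $\hat c\geq Y'>\hat c'$ and $\hat c'\geq Y>\hat c$. So this does not occur.

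\emph{A corner piece $P$ at the origin and a side piece $P'$.} If $X\in{\rm int}(I')$, then $\hat c\geq h'+\ell'$, so the left endpoint of $I'$ lies in $(X-\hat c,X)$. Then the interior of $\Lambda_1$ contains the anchor of $P'$ or meets $\Gamma'$, which is impossible. Thus $I'\subseteq[0,X]$. Since $\Gamma'$ cannot cross the covered top edge of $B$, we have $\Gamma'\subset B$. Delete $P'$.

\emph{Two side pieces with $\ell'\leq\ell$.} Choose coordinates so that $I=[0,\ell]$ and the anchors are $(0,k)$ and $(x',k')$. The anchors are distinct and $k'<\ell$, so $x'<0$ or $x'\geq\ell$. If $x'<0$, then $0\in{\rm int}(I')$, so $k\geq h'+\ell'$ and $\Gamma'$ meets the lead square of $P$. Hence $x'\geq\ell$ and $I'=[x'-\ell',x']$. Since $\Gamma'$ avoids that lead square, $k\leq x'-\ell'<\ell$. So $\Gamma$ and $\Gamma'$ overlap, which forces $h=h'$, and the part of $\Gamma'$ over ${\rm int}(I)$ lies in $\Gamma$. Delete $P'$ if $x'-k'\leq\ell$, and otherwise shorten its interval to $[\ell,x']$.

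Intervals never grow, so the process terminates.
\end{proof}

From now on, all pieces belong to $\PP$.

\subsection{Bases of the Pieces}\label{ssec:bases}

On every interval we erect a rectangle inside $U$, called a \emph{base}. Its extent perpendicular to the side of $U$ is its \emph{depth}. The base of a side piece has depth $h$. A corner piece at the origin has the two bases $[0,X]\times[0,\min(c,m)]$ and $[0,\min(a,m)]\times[0,Y]$. Note that the depth of a base is at most the length of its interval, and at most half the extent of the box perpendicular to that interval.

\begin{lemma}\label{lem:side}
Let $P$ be a side piece on the bottom side with $I=[x_0,x_0+\ell]$ and its anchor at either end. Let $P'$ be a side piece with $\ell'\leq\ell$.
\begin{itemize}
\item[{\rm(a)}] No empty covered square of side length greater than $k$ overlaps the base of $P$.
\item[{\rm(b)}] If $P'$ is on the left side and $I'$ overlaps $[0,h]$, then $h'\leq x_0$.
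\item[{\rm(c)}] If $P'$ is on the top side and $I'$ overlaps $I$, then $h+\ell\leq1-h'$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Say the anchor is $(x_0,k)$. A covered square overlapping the base avoids $\Gamma$, so its right edge has abscissa in $(x_0,x_0+k]$. Its bottom edge has height in $[0,k)$. If its side length exceeds $k$, the anchor is in its interior.

(b) The anchor of $P'$ has height less than $h+\ell$ and abscissa $k'<\ell$. It is not interior to $B$, so $h'\leq k'\leq x_0$.

(c) Apply (a) to the piece $P'$ and the square $T$.
\end{proof}

\begin{lemma}\label{lem:corner}
Let $P$ be a corner piece at the origin.
\begin{itemize}
\item[{\rm(a)}] A base on the right side whose interval overlaps $[0,Y]$ has depth at most $r$. A base on the top side whose interval overlaps $[0,X]$ has depth at most $t$.
\item[{\rm(b)}] If $B$ overlaps the box $[1-X',1]\times[1-Y',1]$ of the opposite corner piece, then both $m$ and $m'$ are at least $\max(X+X'-1,Y+Y'-1)$.
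\end{itemize}
\end{lemma}
\begin{proof}
(a) By symmetry, consider a base on the right side, belonging to a piece $P'$. If $P'$ is a side piece, then its anchor or a part of $\Gamma'$ lies below height $Y$. The anchor is not interior to $B$, and $\Gamma'$ cannot cross the covered right edge of $B$. Either way $h'\leq r$. If $P'$ is the lower-right corner piece, its box has width at most $r$ by Lemma~\ref{lem:family}. If $P'$ is the upper-right corner piece, its anchor $(1-\hat a',1-Y')$ is not interior to $B$, so $a'\leq\hat a'\leq r$.

(b) The last inequality says that $m'\geq X+X'-1$. The other three inequalities are symmetric.
\end{proof}

\begin{lemma}\label{lem:bases}
For any subfamily of $\PP$, the sum of $\gap(P)$ over its pieces is at most the area of the union of their bases, minus the sum of the squared depths of these bases.
\end{lemma}
\begin{proof}
Bases of different pieces do not overlap, by Lemmas~\ref{lem:family}, \ref{lem:side}(b,c), and~\ref{lem:corner}(a). So it is enough to consider one piece. For a side piece, $h(\ell-k)\leq h\ell-h^2$.

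For a corner piece, the square of side length $\min(c,m)$ in the corner $(X,0)$ of $B$ and the square of side length $\min(a,m)$ in the corner $(0,Y)$ are covered, lie in the bases, and do not overlap. It remains to show that every uncovered point $(x,y)\in B$ lies in a base. Suppose not. As $(x,y)\notin M$, we may assume $x<a$, and hence $x>m$ and $a>m$. As $(x,y)\notin\Lambda_2$, we get $y<m+c-a<c$, and hence $y>m$. As $(x,y)\notin\Lambda_1$, we get $x<m+a-c$. Thus $2m<x+y<2m$, a contradiction.
\end{proof}

We will combine Lemma~\ref{lem:bases} with the inequality
\begin{equation}\label{eq:phi}
ux+vy-uv-u^2-v^2\ \leq\ \Phi(x,y):=\tfrac13(x^2-xy+y^2).
\end{equation}
It holds for all real numbers, since the left side is concave in $(u,v)$ and is largest at $u=\frac{2x-y}3$, $v=\frac{2y-x}3$. Here $ux+vy-uv$ is the area of the union of two strips, of depths $u\leq y$ and $v\leq x$, along adjacent sides of an $x\times y$ rectangle.

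\subsection{Charging Scheme}\label{ssec:charge}

We assign a region $H_P\subseteq B$ to each piece $P$.

\begin{itemize}
\item For a side piece with anchor $(x_0,k)$ and $I=[x_0,x_0+\ell]$, take the pentagon
\[
\{(x,y): x\in I,\ 0\leq y\leq\min(h,\ell/2)+{\rm dist}(x,\partial I)\}
\]
and remove the triangle $N=\{(x,y):0\leq x-x_0\leq\min(y,k-y)\}$. Then
\begin{equation}\label{eq:Hside}
\area(H_P)\geq \ell\min(h,\ell/2)+\tfrac14(\ell^2-k^2).
\end{equation}
\item For a corner piece at the origin, take $\{(x,y)\in B:x+y\leq X+Y-m\}$ and remove two isosceles right triangles $N_1,N_2\subset B$. Their hypotenuses lie on the right and top edges of $B$, with midpoints $(X,\hat c/2)$ and $(\hat a/2,Y)$. Their heights are $\nu_1=\min(\hat c/2,\hat c-r)_+$ and $\nu_2=\min(\hat a/2,\hat a-t)_+$. Then
\begin{equation}\label{eq:Hcorner}
\area(H_P)\geq XY-\tfrac12m^2-\nu_1^2-\nu_2^2.
\end{equation}
\end{itemize}

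\begin{lemma}\label{lem:disjoint}
If $P\neq P'$, then $H_P$ and $H_{P'}$ do not overlap.
\end{lemma}
\begin{proof}
If the two pieces have intervals on a common side of $U$, even their boxes do not overlap. Four cases remain.

\subparagraph{Case~1: side pieces on opposite sides.}
Let $P$ be on the bottom side, with $\ell\geq\ell'$, and assume that the intervals overlap. By Lemma~\ref{lem:side}(c), the line $y=h+\ell/2$ separates the regions.

\subparagraph{Case~2: side pieces on adjacent sides.}
Let $P$ be on the bottom side with $I=[x_0,x_0+\ell]$, and let $P'$ be on the left side with $\ell'\leq\ell$. By Lemma~\ref{lem:side}(a), $T$ does not overlap the base of $P'$.

Suppose first that $T'$ does not overlap the base of $P$ either. If the regions overlap, they have a common interior point $(x,y)\in T\cap T'$ with $y-h\neq x-h'$. If $y-h>x-h'$, the $L_\infty$-ball of radius $y-h$ about this point lies in $T$ and overlaps the base of $P'$, a contradiction. The reverse inequality is excluded in the same way.

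Now suppose that $T'$ overlaps the base of $P$. Lemma~\ref{lem:side}(b) gives $h'\leq x_0<h'+\ell'$. Since $T'$ avoids $\Gamma$, the anchor of $P$ is at the left end, namely $(x_0,k)$. This anchor is not interior to $B'$, and $I'$ overlaps $[0,k]$, so $I'\subseteq[0,k]$. Hence the part of $H_{P'}$ with $x\geq x_0$ lies in the triangle $N$ removed from $H_P$.

\subparagraph{Case~3: a corner piece $P$ at the origin and a side piece $P'$ on the right side.}
We may assume that $I'$ overlaps $[0,Y]$, so $h'\leq r$. If $\hat c\in{\rm int}(I')$, the empty box $B'$ lies to the right of $(X,\hat c)$. If $I'\subseteq[\hat c,1]$, then $x+y\geq X+\hat c\geq X+Y-m$ on $H_{P'}$. If $I'\subseteq[0,\hat c]$, then $1-x\leq\min(r,\hat c/2)+\min(y,\hat c-y)$ on $H_{P'}$, so $H_{P'}\cap B\subseteq N_1$.

\subparagraph{Case~4: opposite corner pieces.}
If the boxes overlap, Lemma~\ref{lem:corner}(b) gives $X+Y-m\leq2-(X'+Y'-m')$. So a line of slope $-1$ separates the regions.
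\end{proof}

Define the \emph{excess} of a piece by $\ex(P)=\gap(P)-\frac25\area(H_P)$, and call $P$ \emph{heavy} if $\ex(P)>0$. Lemmas~\ref{lem:family} and~\ref{lem:disjoint} give
\begin{equation}\label{eq:charge}
G\leq\tfrac25+\sum_{P\ \rm heavy}\ex(P).
\end{equation}

\begin{lemma}\label{lem:heavy}
Every heavy piece is a corner piece and satisfies
\begin{equation}\label{eq:gap}
\gap(P)\leq XY-m^2-a\hat a-c\hat c.
\end{equation}
\end{lemma}
\begin{proof}
For a side piece with $h\leq\ell/2$, inequality~\eqref{eq:Hside} gives $-10\,\ex(P)\geq\ell^2-k^2-h(6\ell-10k)$. The right side is linear in $h\in[0,k]$, is positive at $h=0$, and equals $(\ell-3k)^2$ at $h=k$. If $h>\ell/2$, then $-10\,\ex(P)\geq3\ell^2-10k\ell+9k^2>0$. So side pieces are not heavy.

Consider a corner piece with $\hat a,\hat c>m$. Put $u=X-\hat c<\hat a$ and $v=Y-\hat a<\hat c$. The squares $M,\Lambda_1,\Lambda_2$ cover $B$ outside $[0,u]\times[0,v]$, so $\gap(P)\leq uv$. Substitute
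\[
XY=(u+\hat c)(v+\hat a),\quad m^2\leq\hat a\hat c,\quad 4\nu_1^2\leq\hat c(v+\hat a),\quad 4\nu_2^2\leq\hat a(u+\hat c)
\]
into~\eqref{eq:Hcorner}. This gives $\area(H_P)\geq uv+\frac34(u\hat a+v\hat c)\geq uv+\frac34(u^2+v^2)\geq\frac52uv$, so $P$ is not heavy.

A heavy piece therefore has $\min(\hat a,\hat c)\leq m$. Then no two of the covered rectangles $M$, $[X-\hat c,X]\times[0,c]$, and $[0,a]\times[Y-\hat a,Y]$ overlap, and~\eqref{eq:gap} follows.
\end{proof}

Call a corner piece \emph{large} if $m+a+c>1$, and \emph{small} otherwise. Being large is equivalent to each of $r<c$, $t<a$, and $r+t<1-m$. For a corner piece we also write $Z=\frac12(X+Y)$ and $\delta=X-Y$.

\begin{lemma}\label{lem:small}
A small heavy piece satisfies $m\geq2Z-1$ and
\[
35\,\ex(P)\leq Z^2-2(9Z-7)_+^2-22\delta^2\leq XY.
\]
\end{lemma}
\begin{proof}
The inequality $m\geq2Z-1$ restates smallness. By symmetry, assume $\hat a=a$. Since $a\leq t$ and $c\leq r$, we have $\nu_2=0$ and $\nu_1\leq\min(\hat c/2,\hat c-c)$. By~\eqref{eq:Hcorner} and~\eqref{eq:gap},
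\[
\ex(P)\leq\tfrac35XY-\tfrac45m^2-a^2-c\hat c+\tfrac25\nu_1^2.
\]
Suppose that $\hat c>8c$. Then $\frac25\nu_1^2-c\hat c\leq\frac1{10}\hat c^2-c\hat c\leq\frac1{10}Y^2-cY$. Also $\frac35aY-a^2\leq\frac9{100}Y^2$. With $X=m+a$ and $Y=m+c$, we get $100\,\ex(P)\leq-m^2-2mc-81c^2$, so $P$ is not heavy.

Hence $\hat c\leq8c$. It follows that $\frac25\nu_1^2\leq c(\hat c-c)$: use $\nu_1\leq\hat c-c$ when $\hat c\leq3c$, and $\nu_1\leq\hat c/2$ when $3c\leq\hat c\leq8c$. Therefore
\[
35\,\ex(P)\leq35\left(\tfrac35XY-\tfrac45m^2-a^2-c^2\right)=Z^2-2(7m-5Z)^2-\tfrac{91}4\delta^2.
\]
Finally, $7m-5Z\geq9Z-7$ and $XY=Z^2-\frac14\delta^2$.
\end{proof}

\subsection{Large and Overlapping Heavy Pieces}\label{ssec:heavy}

\begin{lemma}\label{lem:large}
If some heavy piece is large, then $G\leq\frac37$.
\end{lemma}
\begin{proof}
Let $P$ be such a piece, at the origin. We apply Lemma~\ref{lem:bases} to $\PP\setminus\{P\}$. The rectangle $W=[X,1]\times[Y,1]$ contributes at most $rt$ to the union of the bases. We next bound the contribution of the bottom and right bases outside $W$, after subtracting their squared depths.

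Let $d_0$ be the largest depth of a bottom base. Let $d_1$ and $d_2$ be the largest depths of right bases whose intervals overlap $[0,\hat c]$ and $[\hat c,Y]$, respectively. An empty maximum is $0$. The bottom intervals lie in $[X,1]$, so $d_0\leq r<c$. Lemma~\ref{lem:corner}(a) gives $d_1,d_2\leq r$. Below height $Y$, the union of these bases thus has area at most
\[
d_0r+d_1\hat c-d_0d_1+d_2(Y-\hat c)\ \leq\ (d_0r+d_1c-d_0d_1)+c(\hat c-c)+d_2m.
\]
After subtracting $d_0^2+d_1^2$, the first term is at most $\Phi(r,c)$ by~\eqref{eq:phi}.

If $d_1$ and $d_2$ are attained by one and the same base, then $\hat c$ is interior to its interval. Its box is empty, so the box has width at most $r$, and $d_2\leq r/2$. Otherwise we may also subtract $d_2^2$. In either case, what remains of the term $d_2m$ is at most
\[
\max\{r(m-r),\,rm/2\}=r(m-r)+r(r-m/2)_+ .
\]

Above height $Y$, a right base leaves $W$ only if its depth $h$ exceeds $r$. Its interval then lies in $[Y,1]$, so its squared depth has not been used yet. If the interval has length $\ell$, then $\ell\geq h>r$, and the base contributes
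\[
(h-r)\ell-h^2\leq(h-r)(\ell-h)\leq\tfrac14(\ell-r)^2.
\]
These lengths sum to at most $t$, so such bases contribute at most $\frac14(t-r)_+^2$ in total.

The left and top bases are symmetric. Adding everything to~\eqref{eq:gap}, and writing $\Delta=r-t$, we obtain
\begin{align*}
G\leq{}&\bigl[XY-m^2-a^2-c^2+rt+r(m-r)+t(m-t)+\Phi(r,c)+\Phi(t,a)\bigr]\\
&+r(r-m/2)_++t(t-m/2)_++\tfrac14\Delta^2.
\end{align*}
Put $\mu=4-7m$. Substituting $X=1-r$, $Y=1-t$, $a=1-m-r$, and $c=1-m-t$ shows that the expression in square brackets equals $\frac37-\frac1{21}\mu^2-\frac43\Delta^2$.

If $r>m/2$, then $0<8r-3m<\mu+4\Delta$, because $r+t<1-m$. The inequality $xy\leq\frac1{12}(x+3y)^2$ gives $r(r-m/2)\leq\frac1{48}(8r-3m)^2$. Hence $r(r-m/2)_+\leq\frac1{48}(\mu+4\Delta)^2$ in all cases, and likewise $t(t-m/2)_+\leq\frac1{48}(\mu-4\Delta)^2$. We conclude that
\[
G\leq\tfrac37-\left(\tfrac1{21}-\tfrac1{24}\right)\mu^2-\left(\tfrac43-\tfrac23-\tfrac14\right)\Delta^2\leq\tfrac37.\qedhere
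\]
\end{proof}

\begin{lemma}\label{lem:overlap}
If all heavy pieces are small and two of their boxes overlap, then $G\leq\frac37$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:family}, the two pieces are at opposite corners, say $P$ at $(0,0)$ and $P'$ at $(1,1)$. Write $Z=\frac12+\xi$ and $Z'=\frac12+\eta$, where we may assume $\xi\geq\eta$. The boxes overlap, so $\xi+\eta>0$ and $|\eta|\leq\xi$.

\subparagraph{Case~1: $\eta\geq0$ or $\xi\leq\frac16$.}
By Lemmas~\ref{lem:family} and~\ref{lem:corner}(a), the bottom and right bases of all other pieces lie in $[X,1]\times[0,1-Y']$. Similarly, their left and top bases lie in $[0,1-X']\times[Y,1]$. In each of these rectangles, apply Lemma~\ref{lem:bases} and~\eqref{eq:phi}, with $u,v$ the largest depths on the two sides. The other pieces then contribute at most
\[
\Phi(1-X,1-Y')+\Phi(1-Y,1-X')=2\Phi(1-Z,1-Z')+\tfrac16(\delta^2+\delta\delta'+\delta'^2).
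\]
By~\eqref{eq:gap},
\[
\gap(P)\leq XY-m^2-a^2-c^2=\tfrac13Z^2-\tfrac13(3m-2Z)^2-\tfrac34\delta^2,
\]
and similarly for $P'$. The terms in $\delta$ and $\delta'$ have a nonpositive sum. Moreover, $m\geq2\xi$ by Lemma~\ref{lem:small}, and $m'\geq\xi+\eta$ by Lemma~\ref{lem:corner}(b). Summation yields
\[
3G-1\leq f(\xi,\eta):=3\xi^2-2\xi\eta+3\eta^2-(4\xi-1)_+^2-(3\xi+\eta-1)_+^2.
\]
If $\xi\leq\frac16$, then $f\leq8\xi^2\leq\frac29$. Otherwise $0\leq\eta\leq\xi$. Since $f$ is convex in $\eta$, it is enough to check
\[
f(\xi,0)\leq3\xi^2-(4\xi-1)_+^2\leq\tfrac3{13}
\qquad\text{and}\qquad
f(\xi,\xi)=4\xi^2-2(4\xi-1)_+^2\leq\tfrac27.
\]
The two maxima occur at $\xi=\frac4{13}$ and $\xi=\frac27$. Thus $3G-1\leq\frac27$, that is, $G\leq\frac37$.

\subparagraph{Case~2: $\eta<0$ and $\xi>\frac16$.}
Here we use~\eqref{eq:charge} and Lemma~\ref{lem:small}. We have $Z>\frac23$ and $35\,\ex(P')\leq\frac14$. A heavy piece $P''$ at the lower-right corner has a box of width $X''\leq1-X$, and
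\[
35\,\ex(P'')\leq(X''+|\delta''|/2)^2-22\delta''^2\leq\tfrac98(1-X)^2,
\]
by the inequality $(x+y)^2\leq\frac98x^2+9y^2$. The corresponding bound at the upper-left corner is $\frac98(1-Y)^2$. These two bounds sum to $\frac94(1-Z)^2+\frac9{16}\delta^2$. Therefore
\[
35\sum_{Q\ \rm heavy}\ex(Q)\leq Z^2+\tfrac14+\tfrac94(1-Z)^2-2(9Z-7)_+^2.
\]
The first three terms on the right form a convex function, equal to $\frac{17}{18}$ at $Z=\frac23$ and to $\frac{49}{50}$ at $Z=\frac45$. The whole right side is decreasing on $[\frac45,1]$. So it is less than $1$, and $G\leq\frac25+\frac1{35}=\frac37$.
\end{proof}

\begin{theorem}\label{thm:plane}
If $S\subset U$ is finite and $R(S)$ touches all four sides of $U$, then $\area(R(S))\geq\frac47$. The constant $\frac47$ cannot be increased.
\end{theorem}
\begin{proof}
Assume general position, as Lemma~\ref{lem:generic} permits. By Lemmas~\ref{lem:large} and~\ref{lem:overlap}, we may also assume that all heavy pieces are small and that their boxes do not overlap. The areas of these boxes sum to at most $1$. By Lemma~\ref{lem:small}, their excesses sum to at most $\frac1{35}$, and~\eqref{eq:charge} gives $G\leq\frac37$. Equality holds for the example at the beginning of this section.
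\end{proof}

We recover the bound of~\cite{AJST18}, with a description of the instances that come close to it.

\begin{corollary}
If $\area(R(S))<\frac47$, then after a symmetry of $U$, every topmost anchor $(x,y)$ satisfies $y<\min(x,1-x)$ and $\area(R(S))\geq\frac12+2(x-\frac12)^2$. In particular, $\area(R(S))\geq\frac12$ always holds, with equality exactly when $S$ consists of the midpoint of one side of $U$.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:plane}, we may assume that $R(S)$ misses the top side. As in~\cite[Lemma~1]{AJST18}, the two maximal squares above a topmost anchor then have side lengths $x$ and $1-x$, both less than $1-y$. This gives the two inequalities. If the area is $\frac12$, then $x=\frac12$. Also $y=0$, since otherwise a square below the anchor adds area. Hence every anchor is topmost and equals $(\frac12,0)$. Conversely, the reach of this single point has area $\frac12$.
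\end{proof}

\section{The Reach in Higher Dimensions}\label{sec:high}

In this section $U=[0,1]^d$ with $d\geq2$, and $V_d$ is the infimum of $\vol(R(S))$ over all finite nonempty sets $S\subset U$. The single anchor $(\frac12,0,\ldots,0)$ shows that $V_d\leq2^{1-d}$, which is sharp for $d=2$. We show that $V_d$ decays exponentially, but at a faster rate.

\begin{lemma}\label{lem:cube}
The reach contains a cube of side length $\frac13$.
\end{lemma}
\begin{proof}
If every point of $C=[\frac13,\frac23]^d$ is within $L_\infty$-distance $\frac13$ of $S$, then $C\subseteq R(S)$ by Lemma~\ref{lem:nearest}. Otherwise some cube of side length $\frac23$ in $U$ is disjoint from $S$. Enlarge it continuously, through cubes, toward $U$ until it first touches an anchor $s$. The resulting cube $K$ is empty. Take the cube of side length $\frac13$ with corner $s$ that extends toward the center of $K$ in each coordinate. It lies in $K$, so it is anchored. (This last step resembles~\cite[Observation~1]{BDT17}.)
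\end{proof}

For the upper bound, we place $d$ anchors so that they block one another cyclically. For $d=2$, $a=\frac47$, and $b=\frac17$, this is the example of Section~\ref{sec:plane}.

\begin{lemma}\label{lem:cycle}
If $a,b,c>0$ and $a+b+c=1$, then $V_d\leq a^d+d(2b)^d+dc^d$.
\end{lemma}
\begin{proof}
Take indices modulo $d$, and let $\eps>0$ be small. Define anchors $s_1,\ldots,s_d$ by
\[
(s_i)_i=a+b,\qquad (s_i)_j=b+\eps\cdot\bigl((i-j-1)\bmod d\bigr)\quad\text{for }j\neq i.
\]
Then $s_{i+1}$ is smaller than $s_i$ in coordinate $i$ and strictly larger in every other coordinate. Also $\|s_{i+1}-s_i\|_\infty=a$. Consider the $2^d$ maximal anchored cubes at $s_i$.

One of them extends downward in coordinate $i$ and upward in all others. Since $s_{i+1}$ is not in its interior, it has side length at most $a$. So it lies in $[b,a+b+d\eps]^d$, which does not depend on $i$. The cube that extends upward in all coordinates has side length at most $c$. Each remaining cube extends downward in some coordinate $j\neq i$, and so has side length at most $b+d\eps$. Hence
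\[
\vol(R(S))\leq(a+d\eps)^d+dc^d+d\,2^d(b+d\eps)^d,
\]
and we let $\eps\to0$.
\end{proof}

\begin{theorem}\label{thm:high}
For every $d\geq2$, we have $3^{-d}\leq V_d\leq(2d+1)(2/5)^d$. Moreover, $V_d<2^{1-d}$ for every $d\geq6$.
\end{theorem}
\begin{proof}
The first statement follows from Lemma~\ref{lem:cube} and from Lemma~\ref{lem:cycle} with $a=c=\frac25$ and $b=\frac15$. For the second, let
\[
\gamma_d=1+(d\,2^d)^{-1/(d-1)}+d^{-1/(d-1)},
\]
and choose $a,b,c$ proportional to these three summands. Lemma~\ref{lem:cycle} gives $V_d\leq\gamma_d^{1-d}$. The last two summands increase with $d$, and $\gamma_6=1+6^{-1/5}(1+2^{-6/5})>2.002$.
\end{proof}

\section{Open Problems}\label{sec:open}

The minimum area of the reach is now known for both trivial and nontrivial planar instances. In higher dimensions our bounds do not match. Does $V_d^{1/d}$ converge, and if so, to which value in $[\frac13,\frac25]$? Is $V_d=2^{1-d}$ for $d=3,4,5$? For packings in the plane, can the structure in Section~\ref{sec:plane} help to narrow the range $[\frac5{32},\frac7{27}]$ from~\cite{BDT17} for the guaranteed area of an anchored square packing?

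\end{document}
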